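\documentclass[12pt]{article}

\usepackage{amsfonts,amsmath}
\usepackage{latexsym}

\title{Stability of the Pr\'ekopa-Leindler and Blaschke-Santal\'o
inequalities by transport from the midpoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\proof}{\noindent{\it Proof: }}
\newcommand{\proofbox}{\mbox{ $\Box$}\\}
\newcommand{\R}{\mathbb{R}}

\newtheorem{lemma}{LEMMA}[section]
\newtheorem{theo}[lemma]{THEOREM}

\begin{document}

\maketitle

\begin{abstract}
A short proof is given of the stability version of the
Pr\'ekopa-Leindler inequality in $\R^n$ due to Ball and B\"or\"oczky.
It uses no earlier stability result, gives the optimal error term
$\sqrt{\varepsilon}$, and extends to functions that are not even.
The same transport lemma yields their stability version of the
Blaschke-Santal\'o inequality, with a better exponent.
\end{abstract}

\section{The problem}

This note concerns near equality in the following inequality of
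A. Pr\'ekopa \cite{Pre71}, \cite{Pre73} and L. Leindler \cite{Lei72}.
Integrals without a specified domain are taken over the whole space.

\begin{theo}[Pr\'ekopa-Leindler]
Let $m,f,g$ be non-negative integrable functions on $\R^n$ with
\begin{equation}
\label{cond}
m\left(\tfrac{x+y}2\right)\geq\sqrt{f(x)g(y)}
\mbox{ \ for all $x,y\in\R^n$}.
\end{equation}
Then $\int m\geq\sqrt{\int f\cdot\int g}$.
\end{theo}

Suppose that the three integrals are positive, and
\begin{equation}
\label{near}
\int m\leq(1+\varepsilon)\sqrt{\int f\cdot\int g}.
\end{equation}
K.M. Ball, K.J. B\"or\"oczky \cite{BB11} proved the following for
small $\varepsilon>0$.

\begin{theo}[Ball, B\"or\"oczky]
\label{BB}
Let $m,f,g$ be even functions satisfying (\ref{cond}) and (\ref{near}),
and let $m$ be log-concave. Then for a suitable $a>0$, both
$\int|af-m|$ and $\int|a^{-1}g-m|$ are at most
$\gamma\,\varepsilon^{\frac16}|\ln\varepsilon|^{\frac23}\int m$,
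where $\gamma$ depends only on $n$.
\end{theo}

Their argument combines two other stability theorems: their one
dimensional result \cite{BB10}, and the theorem of
A. Figalli, F. Maggi, A. Pratelli \cite{FMP09} on the Brunn-Minkowski
inequality. Evenness was removed by K.J. B\"or\"oczky, A. De \cite{BD21},
and log-concavity by K.J. B\"or\"oczky, A. Figalli, J.P.G. Ramos \cite{BFR},
both with smaller exponents. The optimal order $\sqrt{\varepsilon}$ was
reached by A. Figalli, J.P.G. Ramos \cite{FR} in the one dimensional and
the radial log-concave cases, and by
A. Figalli, P. van Hintum, M. Tiba \cite{FHT} in general.
Recently J.M. Machado, J.P.G. Ramos \cite{MR} found a simpler proof of the
optimal estimate. They match the heights of $f$ and $g$, apply the
stability of the Brunn-Minkowski inequality to overlapping slices of
epigraphs, and then reconcile the resulting translations.

We prove Theorem~\ref{BB} directly, with the error term
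$\sqrt{\varepsilon}$ (Theorem~\ref{PLstab}). The idea is to describe the
Brenier map from $f$ to $g$ as sending $z-v(z)$ to $z+v(z)$. However
irregular $f$ and $g$ are, the field $v$ is $1$-Lipschitz on all of $\R^n$,
and (\ref{cond}) and (\ref{near}) give in one line that
$$
\int\|Dv\|^2m\leq2\varepsilon\int m.
$$
The weight here is $m$, the one function known to be log-concave. An
integration along rays then shows that such a field deforms $m$ very
little, apart from a translation. Sections~\ref{sectransport} and
\ref{secPL} contain the whole proof. In Section~\ref{secBS} we use the
same field to prove the other theorem of \cite{BB11}, on the
Blaschke-Santal\'o inequality.

The transport proof of the Pr\'ekopa-Leindler inequality goes back to the
work of R.J. McCann, see \cite{McC97}. The scheme of bounding the
derivative of the transport map by the deficit, and then applying a trace
or Poincar\'e inequality, is that of \cite{FMP09}. For functions it appears
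in R. Eldan, B. Klartag \cite{EK14}, D. Cordero-Erausquin \cite{Cor17},
and in \cite{FR}, which is the closest to our argument. The Lipschitz
parametrization of monotone maps is due to G.J. Minty \cite{Min62}, and
it was combined with the area formula by
G. Alberti, L. Ambrosio \cite{AA99}.

\section{The Brenier map in the parametrization of Minty and Moreau}
\label{sectransport}

The symbol $\|\cdot\|$ stands for the Euclidean norm of a vector and for
the operator norm of a matrix, $|\cdot|$ for the volume of a set, and $B^n$
for the unit ball centred at the origin $o$. We put $t_+=\max\{t,0\}$, and
$\alpha\ll\beta$ means that $\alpha\leq\gamma\beta$ with $\gamma$ depending
only on $n$.

We quote two classical facts about convex functions. The first is due to
Y. Brenier \cite{Bre91} and R.J. McCann \cite{McC95}, and the second to
J.J. Moreau \cite{Mor65}.

\begin{theo}[Brenier, McCann, Moreau]
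\label{Brenier}
If $X$ is a random vector in $\R^n$ with a density, and $g$ is a
probability density, then there is a lower semicontinuous convex function
$\varphi:\R^n\to\R\cup\{\infty\}$, almost surely differentiable at $X$,
such that $\nabla\varphi(X)$ has density $g$.

For any such $\varphi$, each $w\in\R^n$ has a unique decomposition $w=x+y$
with $y$ in the subdifferential $\partial\varphi(x)$, and the map
$w\mapsto x$ is the gradient of a convex function.
\end{theo}

For a non-negative Borel function $m$ and a continuous field
$w:\R^n\to\R^n$, we measure the loss of $m$ under $w$ by
$$
\Lambda_m(w)=\int\big(m(z)-m(z+w(z))\big)_+\,dz.
$$

\begin{lemma}
\label{mid}
Let $f,g\geq0$ have the same finite positive integral on $\R^n$.
There is a $1$-Lipschitz field $v:\R^n\to\R^n$, with $Dv$ symmetric almost
everywhere, such that the following hold for $J_\pm=\det(I\pm Dv)$.
\begin{description}
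\item[(i)] The functions $f(z-v(z))J_-(z)$ and $g(z+v(z))J_+(z)$ agree
almost everywhere, and their common value $\varrho$ satisfies
$\int\varrho=\int f$.
\item[(ii)] If $m\geq0$ is an integrable Borel function with
$m\geq\varrho$ almost everywhere, and $b\in\R^n$, then both
$\int|f(x)-m(x+b)|\,dx$ and $\int|g(x)-m(x-b)|\,dx$ are at most
$$
\int(m-\varrho)+2n\int\|Dv\|\,m+2\max_\pm\Lambda_m(\pm(v-b)).
$$
\end{description}
\end{lemma}
\proof We may assume that $\int f=1$. Let $X$ have density $f$, and take
$\varphi$ from Theorem~\ref{Brenier}. For $z\in\R^n$, write $2z=x+y$ with
$y\in\partial\varphi(x)$, and define $v(z)$ by
$$
x=T_-(z)=z-v(z),\qquad y=T_+(z)=z+v(z).
$$
Then $v$ is a gradient, and the monotonicity of $\partial\varphi$ gives
$$
\|z-z'\|^2-\|v(z)-v(z')\|^2=\langle x-x',y-y'\rangle\geq0.
$$
Thus $v$ is $1$-Lipschitz. Almost everywhere, $Dv$ is symmetric with
eigenvalues in $[-1,1]$, and hence $J_\pm\geq0$ and
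$J_\pm\geq1-n\|Dv\|$.

For measurable $A\subset\R^n$ and $\phi\geq0$, the area formula for
Lipschitz maps reads
\begin{equation}
\label{area}
\int_A\phi(T_\pm(z))J_\pm(z)\,dz=
\int\phi(x)\,\#\big(A\cap T_\pm^{-1}(x)\big)\,dx.
\end{equation}
Taking $\phi=1$ and balls for $A$, we see that almost all fibres of
$T_\pm$ are countable. These fibres are the convex sets
$\frac12(x+\partial\varphi(x))$ and $\frac12(y+\partial\varphi^*(y))$,
where $\varphi^*$ is the Legendre transform, so almost all of them have at
most one point.

Let $Y=\nabla\varphi(X)$ and $Z=\frac12(X+Y)$. Since $X$ and $Y$ have
densities, almost surely $T_-^{-1}(X)=T_+^{-1}(Y)=\{Z\}$.
For compact $A$, it follows by (\ref{area}) that
$$
\mathbb{P}(Z\in A)=\mathbb{P}(X\in T_-A)=\int_Af(T_-(z))J_-(z)\,dz,
$$
and likewise for $Y$, $g$ and $T_+$. So both functions in (i) are the
density of $Z$.

For (ii), we apply (\ref{area}), noting that $f$ vanishes almost
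everywhere off the range of $T_-$. Then we use
$(\alpha-\beta J)_+\leq(\alpha-\beta)_++\alpha(1-J)_+$ for
$\alpha,\beta,J\geq0$:
\begin{eqnarray*}
\int(f(x)-m(x+b))_+\,dx&=&
\int\big(\varrho(z)-m(z-v(z)+b)J_-(z)\big)_+\,dz\\
&\leq&\int\big(m(z)-m(z-v(z)+b)J_-(z)\big)_+\,dz\\
&\leq&\Lambda_m(b-v)+n\int\|Dv\|\,m.
\end{eqnarray*}
As $|t|=2t_+-t$, this proves the bound for $f$. The bound for $g$ follows
in the same way from $T_+$.
\proofbox

\section{Stability of the Pr\'ekopa-Leindler inequality in any dimension}
\label{secPL}

We call an upper semicontinuous log-concave function $m$
{\it normalized} if
$$
\max m=1\mbox{ \ and \ }B^n\subset\{m\geq1/e\}\subset nB^n.
$$
By F. John \cite{Joh48}, every convex body has an affine image lying
between $B^n$ and $nB^n$. Hence any upper semicontinuous log-concave
function with finite positive integral can be normalized by a constant
factor and an affine change of variables.

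Let $m$ be normalized, with $m(x_0)=1$. If $m(x)=e^{-r}$, then
$m(\frac{x+rx_0}{1+r})\geq1/e$, and so $\|x\|\leq n(1+2r)$. Therefore
\begin{equation}
\label{decay}
m(x)\leq e^{\frac12-\frac{\|x\|}{2n}}
\mbox{ \ and \ }1\ll\int m\ll1.
\end{equation}

\begin{lemma}
\label{loss}
If $m$ is normalized, $v:\R^n\to\R^n$ is Lipschitz, and
$b=\int vm/\int m$, then
$$
\Lambda_m(\pm(v-b))\ll\int(1+\|x\|)\,\|Dv(x)\|\,m(x)\,dx.
$$
\end{lemma}
\proof First we show that every Lipschitz field $w$ satisfies
\begin{equation}
\label{trace}
\Lambda_m(w)\leq\int\big((n+2)\|w(x)\|+\|x\|\,\|Dw(x)\|\big)\,m(x)\,dx.
\end{equation}
Let $H=\{(x,s):\,0<s\leq m(x)\}\subset\R^{n+1}$. Then $\Lambda_m(w)$ is the
volume of the set of points of $H$ that leave $H$ under
$(x,s)\mapsto(x+w(x),s)$. For $y\in B^n$ and $0<t\leq1$, we have
$m(tx+(1-t)y)\geq m(x)^te^{t-1}\geq t\,m(x)$, and hence
\begin{equation}
\label{star}
tH+(1-t)(B^n\times\{0\})\subset H.
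\end{equation}
In particular, a ray from the origin that meets $H$ does so in a segment
$\{t(x,s):\,0<t\leq1\}$. Put $\psi(t)=\|w(tx)\|$. By (\ref{star}), the
point $t(x,s)$ can leave $H$ only if $t$ belongs to
$$
E=\{t\in(0,1]:\,\psi(t)>1-t\}.
$$
The function $t^{n+1}\min\{\psi(t),1-t\}$ vanishes at $0$ and at $1$, so
its derivative has integral zero. This gives
$\int_Et^{n+1}dt\leq\int_0^1((n+1)\psi+t|\psi'|)\,t^ndt$.
Since $1<t+\psi(t)$ on $E$, we obtain
$$
\int_Et^n\,dt\leq\int_0^1\big((n+2)\psi+t|\psi'|\big)\,t^n\,dt.
$$
Here $t|\psi'(t)|\leq\|tx\|\,\|Dw(tx)\|$ almost everywhere on almost every
ray, and (\ref{trace}) follows by integration in polar coordinates in
$\R^{n+1}$.

It remains to bound $\int\|v-b\|\,m$, which we do by the usual proof of the
Poincar\'e inequality along segments. Writing $z=tx+(1-t)y$, and using the
symmetry between $x$ and $y$, we have
\begin{eqnarray*}
\int m\cdot\int\|v-b\|\,m&\leq&\iint\|v(x)-v(y)\|\,m(x)m(y)\,dx\,dy\\
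&\leq&2\int_{1/2}^1\iint\|Dv(z)\|\,\|x-y\|\,m(x)m(y)\,dx\,dy\,dt.
\end{eqnarray*}
For $t\geq\frac12$, log-concavity and $m\leq1$ yield
$m(x)m(y)\leq m(z)\sqrt{m(y)}$, while $\|x-y\|\leq2\|z-y\|$. We replace the
variable $x$ by $z$, and bound the last expression by
$$
2^{n+1}\iint\|Dv(z)\|\,\|z-y\|\,m(z)\sqrt{m(y)}\,dy\,dz.
$$
Thus $\int\|v-b\|\,m\ll\int(1+\|z\|)\|Dv(z)\|\,m(z)\,dz$ by (\ref{decay}),
and (\ref{trace}) completes the proof.
\proofbox

We can now prove the main result, which contains Theorem~\ref{BB}.

\begin{theo}
\label{PLstab}
Let $m,f,g\geq0$ have finite positive integrals on $\R^n$, and satisfy
(\ref{cond}) and (\ref{near}) for some $\varepsilon>0$. If $m$ is
log-concave and $a=\sqrt{\int g/\int f}$, then there is $b\in\R^n$ with
\begin{eqnarray*}
\int|a\,f(x)-m(x+b)|\,dx&\ll&\sqrt{\varepsilon}\int m,\\
\int|a^{-1}g(x)-m(x-b)|\,dx&\ll&\sqrt{\varepsilon}\int m.
\end{eqnarray*}
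If $m,f,g$ are even, then one may take $b=o$.
\end{theo}
\proof Passing to $af$ and $a^{-1}g$, we may assume that $\int f=\int g$
and $a=1$. Increasing $m$ on a null set makes it upper semicontinuous.
The first assertion is unaffected by a common constant factor and a common
affine change of variables, so in proving it we take $m$ to be normalized.

Let $v$ and $\varrho$ come from Lemma~\ref{mid}. By (i) and (\ref{cond}),
almost everywhere
$$
\varrho=\sqrt{f(z-v)\,g(z+v)\,\det(I-(Dv)^2)}
\leq m\sqrt{1-\|Dv\|^2}\leq m\left(1-\tfrac12\|Dv\|^2\right).
$$
Together with (\ref{near}), this gives
$$
\frac12\int\|Dv\|^2m\leq\int(m-\varrho)\leq\min\{1,\varepsilon\}\int m.
$$
Hence $\int(1+\|x\|)\|Dv\|\,m\ll\sqrt{\varepsilon}$ by the Cauchy-Schwarz
inequality and (\ref{decay}). For the $b$ of Lemma~\ref{loss}, all three
terms in Lemma~\ref{mid}~(ii) are therefore $\ll\sqrt{\varepsilon}$, which
proves the first assertion.

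Now let the functions be even. Then $f$ has the same $L_1$ distance $\eta$
from $m(\cdot+b)$ and from $m(\cdot-b)$. Since
$m(x)\geq\min\{m(x+b),m(x-b)\}$, we have $\int(f-m)_+\leq2\eta$, and so
$$
\int|f-m|=2\int(f-m)_++\int(m-f)\leq5\eta.
$$
The same applies to $g$.
\proofbox

\noindent{\bf Remark } The implied constant can be taken to be $cn^{7/2}$,
where $c$ denotes absolute constants. (For log-concave $f$ and $g$, the
bound in \cite{MR} is $e^{cn}$.) Indeed, let $m$ be normalized, and let
$\mu$ have density $m/\int m$. From $\sqrt{m(x)}\leq m(\frac{x+x_0}2)$ and
(\ref{decay}) we get $\int e^{\|x\|/(8n)}d\mu\leq2^{n+1}$, and hence
$\int\|x\|^2d\mu\leq cn^4$. It now suffices to replace the second half of
the proof of Lemma~\ref{loss} by the inequality
${\rm Var}_\mu\,\phi\leq c\int\|x\|^2d\mu\cdot\int\|\nabla\phi\|^2d\mu$
of S.G. Bobkov \cite{Bob99} for log-concave $\mu$, applied to the
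coordinates of $v$.

\section{Stability of the Blaschke-Santal\'o inequality}
\label{secBS}

For a convex body $K$ in $\R^n$ with $o$ in its interior, let $K^o$ be its
polar and $h_K$ its support function. The function
\begin{equation}
\label{P}
P(q)=|(K-q)^o|=
\frac1n\int_{S^{n-1}}(h_K(\theta)-\langle q,\theta\rangle)^{-n}\,d\theta
\end{equation}
is strictly convex on ${\rm int}\,K$, and tends to infinity at the
boundary. Its minimizer $z$ is the Santal\'o point of $K$, and $(K-z)^o$ has
centroid $o$. The Blaschke-Santal\'o inequality asserts that
$|K|\cdot|(K-z)^o|\leq|B^n|^2$ (see L.A. Santal\'o \cite{San49}, and
M. Meyer, A. Pajor \cite{MP90}). The Banach-Mazur distance
$\delta_{\rm BM}(K,B^n)$ is the least $\ln\lambda$ such that $K$ lies
between an ellipsoid and a homothetic copy of it with ratio $\lambda$.
It is at most $\ln n$ by John's theorem.

The first stability version is due to K.J. B\"or\"oczky \cite{Bor10}.
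Starting from his reduction to bodies of revolution, \cite{BB11} obtains
the theorem below for $n\geq3$ with the exponent $\frac1{3(n+1)}$, or
$\frac2{3(n+1)}$ for $o$-symmetric bodies, up to a logarithmic factor.
For $o$-symmetric bodies, the exponent $\frac1{n+1}$ was recently reached
by K.J. B\"or\"oczky, K. Patsalos, C. Saroglou \cite{BPS}, using
\cite{FHT} and Yao-Yao partitions.

We apply Lemma~\ref{mid} to a single Steiner symmetrization. That
symmetrization does not decrease the volume product was shown by
K.M. Ball for $o$-symmetric bodies, and in \cite{MP90} in general. Our use
of $h_K^{-n}$ follows S. Campi, P. Gronchi \cite{CG06}, and balancing the
two halves of the polar follows \cite{MP90} and
M. Meyer, S. Reisner \cite{MR06}. Isotropy is used to control a shear in
\cite{BPS} as well.

\begin{theo}
\label{BSstab}
Let $n\geq2$ and $\varepsilon>0$. If a convex body $K$ in $\R^n$ with
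Santal\'o point $z$ satisfies
$(1+\varepsilon)|K|\cdot|(K-z)^o|\geq|B^n|^2$, then
$$
\delta_{\rm BM}(K,B^n)\ll\varepsilon^{\frac1{n+1}}.
$$
\end{theo}
\proof We may assume that $\varepsilon$ is small in terms of $n$, that
$z=o$, and that $M=K^o$ is isotropic, in the sense that
$\int_M\langle x,\theta\rangle^2dx=|M|$ for $\theta\in S^{n-1}$. An
isotropic body with centroid $o$ lies between $B^n$ and $(n+1)B^n$, see
R. Kannan, L. Lov\'asz, M. Simonovits \cite[Theorem~4.1]{KLS95}. Thus
$\frac1{n+1}B^n\subset K\subset B^n$. We will show that
\begin{equation}
\label{refl}
|M\Delta RM|\ll\sqrt{\varepsilon}
\end{equation}
for the reflection $R$ in an arbitrary hyperplane $u^\bot$. We use
orthogonal coordinates $(y,s)\in\R^{n-1}\times\R$ with $u=(o,1)$.

Let $S$ be the Steiner symmetral of $K$ with respect to $u^\bot$. Its
Santal\'o point $p$ lies in $u^\bot$, so $N=(S-p)^o$ satisfies $RN=N$.
The Blaschke-Santal\'o inequality for $S$ gives
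$|N|\leq(1+\varepsilon)|M|$. As $q$ moves upwards along the open chord
$(p+\R u)\cap{\rm int}\,K$, the part of $L=(K-q)^o$ above $u^\bot$ grows
and the part below shrinks, while $|L|\to\infty$ at both ends. So we can
fix $q$ such that $u^\bot$ halves the volume of $L$. On $\R^{n-1}$, define
$$
h(y)=h_{S-p}(y,1),\quad h_\pm(y)=h_{K-q}(y,\pm1),\quad
m=h^{-n},\quad f=h_-^{-n},\quad g=h_+^{-n}.
$$
Integration along rays shows that $\int f=\int g=\frac n2|L|$ and
$\int m=\frac n2|N|$. Every point of $S-p$ has the form
$(x,\frac{r-s}2)$ with $(x,r),(x,s)\in K-q$, and hence
\begin{equation}
\label{steiner}
h\left(\tfrac{y+y'}2\right)\leq\tfrac12\big(h_-(y)+h_+(y')\big).
\end{equation}

Take $v$, $J_\pm$ and $\varrho$ from Lemma~\ref{mid} in $\R^{n-1}$, and let
$\lambda_1,\ldots,\lambda_{n-1}$ be the eigenvalues of $Dv$, with
$|\lambda_1|=\|Dv\|$. Where $\varrho>0$, we have
$h_\pm(y\pm v(y))=(J_\pm/\varrho)^{1/n}$. Thus (\ref{steiner}) gives
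$$
\frac{\varrho}m\leq\left(\frac{J_-^{1/n}+J_+^{1/n}}2\right)^n
\leq\left(\frac{\sqrt{1-\lambda_1}+\sqrt{1+\lambda_1}}2\right)^2
\leq1-\frac{\|Dv\|^2}4.
$$
The middle step is H\"older's inequality, with exponents
$\frac n2,n,\ldots,n$, for the mean of $\prod_i(1\pm\lambda_i)^{1/n}$ over
the two signs. Since $o$ minimizes $P$, we deduce that
\begin{equation}
\label{chain}
|M|\leq|L|\leq|N|\leq(1+\varepsilon)|M|
\mbox{ \ and \ }\int\|Dv\|^2m\leq4\int(m-\varrho)\ll\varepsilon.
\end{equation}
By (\ref{P}) and $K\subset B^n$, the Hessian of $P$ is at least
$(n+1)2^{-n-2}|B^n|\,I$. Therefore (\ref{chain}) implies
$\|p\|\leq\|q\|\ll\sqrt{\varepsilon}$. It follows that
$|L\Delta M|\ll\sqrt{\varepsilon}$, and that
$\frac1{2(n+1)}B^n\subset S-p\subset2B^n$. In particular, $h$ is
$2$-Lipschitz and comparable to $1+\|y\|$. Writing
$\omega(y)=(1+\|y\|)^{-n-1}$, the convexity of $t^{-n}$ yields
\begin{equation}
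\label{pointwise}
m(y)-m(y+w)\ll\|w\|\,\omega(y)\mbox{ \ for $y,w\in\R^{n-1}$}.
\end{equation}

Next we integrate by parts, in the manner of D. Bakry, F. Barthe,
P. Cattiaux, A. Guillin \cite{BBCG}. Let $b$ be the mean of $v$ on the ball
$Q=nB^{n-1}$. We multiply
$$
\omega+{\rm div}(\omega y)=\left(\frac{n+1}{1+\|y\|}-1\right)\omega
\leq n\,{\bf 1}_Q
$$
by $\|v-b\|$ and integrate. As $v$ is Lipschitz, the boundary term at
radius $r$ is $O(1/r)$. The classical $L_1$ Poincar\'e inequality on $Q$
and (\ref{chain}) now give
$$
\int\|v-b\|\,\omega\leq\int\|Dv\|\,\|y\|\,\omega+n\int_Q\|v-b\|
\ll\int\|Dv\|\,m\ll\sqrt{\varepsilon}.
$$
Hence $\Lambda_m(\pm(v-b))\ll\sqrt{\varepsilon}$ by (\ref{pointwise}).
For the shear $\Phi(y,s)=(y+sb,s)$, integration along rays and
Lemma~\ref{mid}~(ii) show that
$$
n\,|L\Delta\Phi N|=\int|f(y)-m(y+b)|\,dy+\int|g(y)-m(y-b)|\,dy
\ll\sqrt{\varepsilon}.
$$
Thus $|M\Delta\Phi N|\ll\sqrt{\varepsilon}$. The vector valued function
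$sy$ has integral zero on $M$ by isotropy, and on $N$ by symmetry. As
$\frac12B^n\subset N\subset2(n+1)B^n$, we have
$$
\|b\|\ll\Big\|b\int_Ns^2\Big\|=\Big\|\int_{\Phi N}sy-\int_Msy\Big\|
\ll(1+\|b\|)\sqrt{\varepsilon}.
$$
So $\|b\|\ll\sqrt{\varepsilon}$, and then
$|N\Delta\Phi N|\ll\sqrt{\varepsilon}$ by (\ref{pointwise}). Therefore
$|M\Delta N|\ll\sqrt{\varepsilon}$, and (\ref{refl}) follows from $RN=N$.

Every $U\in{\rm O}(n)$ is a product of at most $n$ reflections, so
(\ref{refl}) yields
$$
\int_{S^{n-1}}|h_K(\theta)^{-n}-h_K(U\theta)^{-n}|\,d\theta
=n\,|M\Delta U^{-1}M|\ll\sqrt{\varepsilon}.
$$
Let $r^n$ be the mean of $h_K^{-n}$ on $S^{n-1}$, so that
$1\leq r\leq n+1$. Averaging over $U$ shows that $M'=M/r$ satisfies
$|M'\Delta B^n|\ll\sqrt{\varepsilon}$.

Finally let $0<t\leq\frac12$. If $(1-t)B^n\not\subset M'$, then $M'$ misses
an open cap of $B^n$ of height $t$. Suppose instead that
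$(1-t)B^n\subset M'$, and that some $x\in M'$ has $\|x\|>1+2t$. Then
$M'\setminus B^n$ contains $\frac12(x+C)$, where $C$ is the cap of
$(1-t)B^n$ of height $t$ in the direction of $x$. In both cases
$t^{\frac{n+1}2}\ll\sqrt{\varepsilon}$. Consequently
$$
(1-t)B^n\subset M'\subset(1+2t)B^n
\mbox{ \ for some $t\ll\varepsilon^{\frac1{n+1}}$},
$$
and taking polars proves Theorem~\ref{BSstab}.
\proofbox

\end{document}
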